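\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title[Binary forms with large coefficients]{Sums of arithmetic functions over values of binary forms with large coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound sums of non-negative sub-multiplicative functions over the values of binary forms in a box, with no condition on the shape of the box or on the size of the coefficients. The bound is the expected one multiplied by an explicit function of $u$, where the values are at most the $u$-th power of the longer side. This function is optimal. For a product of divisor functions of $d$ linear forms the best possible factor is $\exp\big((d+o(1))2^u/(u^2\log 2)\big)$.
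\end{abstract}
\maketitle

\section{Introduction}

Our subject is the mean value of an arithmetic function along a binary form whose values may exceed every fixed power of the range of summation. Given $1<A_0\leq A$ and a function $B:(0,\infty)\to[1,\infty)$, let $\MM(A_0,A,B)$ be the class of functions $h:\N\to\R_{\geq 0}$ such that $h(1)=1$, $h(ab)\leq h(a)h(b)$ for coprime $a,b$, and
\begin{equation}\label{class}
h(p^\ell)\leq \min\big\{AA_0^{\ell-1},\,B(\ve)p^{\ell\ve}\big\}
\end{equation}
for all primes $p$, all $\ell\in\N$ and all $\ve>0$. We put $h(0)=0$. The choice $A_0=A$ covers the class $\MM(A,B)$ of \cite{BB}, normalised by $h(1)=1$. The coefficients $\tau_A(n)$ of $\zeta(s)^A$ satisfy \eqref{class} with
\begin{equation}\label{tauA}
A_0=(A+1)/2,\qquad B(\ve)=1+O_A(\ve^{1-A}),
\end{equation}
and $\tau=\tau_2$ is the divisor function.

Let $F_1,\dots,F_r\in\Z[x_1,x_2]$ be primitive binary forms of positive degree, and let $F=F_1\cdots F_r$ have degree $d$. Repeated factors are allowed. We write $\|F\|$ for the largest modulus of a coefficient of $F$. For $h_1,\dots,h_r\in\MM(A_0,A,B)$ we study
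$$
S(X_1,X_2):=\sum_{1\leq n_1\leq X_1}\sum_{1\leq n_2\leq X_2}\prod_{i=1}^r h_i(|F_i(n_1,n_2)|),
$$
where by symmetry we may take $X_1\geq X_2\geq 1$.

When $r=1$ and $\disc(F)\neq 0$, the main theorem of de la Bret\`eche and Browning \cite{BB} amounts to the estimate
\begin{equation}\label{old}
S(X_1,X_2)\ll X_1X_2\prod_{p\mid\disc(F)}\Big(1+\frac1p\Big)^{c}
\prod_{d<p\leq X_2}\Big(1+\frac{\rho_F^*(p)(h_1(p)-1)}{p}\Big)
\end{equation}
for $X_2\geq CX_1^{\delta d}\|F\|^\delta$. Here $\rho^*_F(p)$ counts the zeros of $F$ in $\mathbb{P}^1(\FF_p)$, and the constants may depend on $A,B,d,\delta$. Their proof rests on the bounds of Nair \cite{nair} and Nair and Tenenbaum \cite{NT}, which extend those of Erd\H{o}s \cite{erdos} and Shiu \cite{shiu}. The sharp dependence on the discriminant was later found by Henriot \cite{henriot} in one variable. De la Bret\`eche and Tenenbaum obtained corresponding bounds for binary forms \cite{BT1} and for polynomials in several variables \cite{BT2}. Chan, Koymans, Pagano and Sofos \cite{CKPS} treat general equidistributed sequences, and Wright \cite{wright} allows the values at primes in Shiu's theorem to grow slowly.

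Several of these papers admit more general functions than ours. However, all of them require the values of the sequence to be at most a fixed power of its length, and their implied constants depend on that power in an unspecified way. The inequality of Landreau \cite{landreau} needs no such restriction, but it loses a power of the logarithm whose exponent grows with the size of the values; see Bordell\`es \cite{bordelles} for an explicit bound of this kind. We shall remove the restriction and determine what doing so costs.

Some notation is needed for the local factors. For a prime $p$ and $\xi\in\FF_p\cup\{\infty\}$, let $e_i(\xi)$ be the exponent of $p$ in the content of $F_i(\xi+px,1)$ if $\xi\neq\infty$, and in the content of $F_i(1,px)$ if $\xi=\infty$. Put
\begin{equation}\label{defE}
h_p(\xi):=\prod_{i=1}^r h_i(p^{e_i(\xi)}),\qquad
E_p:=1+\frac1p\sum_{\xi}\big(h_p(\xi)-1\big),\qquad
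\EE:=\prod_{d<p\leq X_1}E_p,
\end{equation}
where $\xi$ runs over $\FF_p\cup\{\infty\}$ if $p\leq X_2$, and over $\FF_p$ if $p>X_2$. The proof of Lemma~\ref{tree} shows that $\sum_i e_i(\xi)$ is positive exactly when $\xi$ is a zero of $F$ modulo $p$, and is at most the multiplicity of that zero. Hence
\begin{equation}\label{Ep}
1-d/p\leq E_p\leq 1+O_{A,r}(dA_0^d/p).
\end{equation}
Finally, set
$$
\Phi(u):=\frac{A^u}{u^2\log A}.
$$
Our main result is as follows.

\begin{thm}\label{main}
There are constants $C$ and $u_0$, depending only on $A_0$, $A$ and $r$, with the following property. For any $X_1\geq X_2\geq 1$ and any $u\geq\max\{u_0,d\}$, the points with $|F(n_1,n_2)|\leq X_1^u$ contribute at most
$$
K(u)X_1X_2\,\EE
$$
to $S(X_1,X_2)$, where
$$
\log K(u):=\Big(1+\frac Cu\Big)d\,\Phi(u)+CA_0^u\Big(u^2+\log B\Big(\frac1{2u}\Big)\Big).
$$
\end{thm}

When $X_1>1$, every point of the box is counted as soon as
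$$
u\geq d+\frac{\log((d+1)\|F\|)}{\log X_1}.
$$
So the theorem applies to all forms and all such boxes, and it is uniform in the degree. If $r=1$, $p\leq X_2$ and $p\nmid\disc(F)$, then $E_p$ is the factor appearing in \eqref{old}. Thus \eqref{old} follows from Theorem~\ref{main} and \eqref{Ep}. More generally $S(X_1,X_2)\ll X_1X_2\EE$ under the sole condition $X_1\geq\|F\|^\delta$. For bounded $u$ this is close to what can be extracted from \cite{henriot}. The new feature is that $u$ may be unbounded, and that the loss is as small as possible.

\begin{thm}\label{sharp}
Fix $A>1$ and take $h_1=\dots=h_r=\tau_A$.
\begin{enumerate}
\item Fix $d\geq r$. Let $K^*(u)$ be the supremum of $S(X_1,X_2)/(X_1X_2\EE)$ over all $F_1,\dots,F_r$ of total degree $d$, and all boxes on which $|F|\leq X_1^u$. Then
$$
\big(r+O(1/u)\big)\Phi(u)\leq\log K^*(u)\leq\big(d+O(1/u)\big)\Phi(u)
$$
as $u\to\infty$. In particular $\log K^*(u)\sim d\,\Phi(u)$ when $r=d$.
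\item The lower bound in (1) holds for forms with $\disc(F)\neq0$ and $X_2=1$. It also holds for $\disc(F)\neq0$ and $X_1=X_2$, with $\Phi(u-d)$ in place of $\Phi(u)$.
\item Let $r=1$. For every large $d$ there are $X$ and $F$, with $\|F\|<X$ and $|F(n,1)|<2X^d$ for $1\leq n\leq X$, such that
$$
S(X,1)\geq\exp\big((1+O(1/d))\Phi(d)\big)X\EE.
$$
\end{enumerate}
\end{thm}

So the best constant in \eqref{old} is doubly exponential in $1/\delta$, if one takes $C=1$. Some loss is unavoidable however large the box may be.

\begin{thm}\label{every}
Let $A>1$, $r=1$, $d\geq1$ and $u\geq 2d+4$. For any $X_1\geq X_2\geq1$ with $X_1\geq2$, there is a multiplicative function $h_1\leq\tau_A$ and a primitive form $F$ of degree $d$, with $\disc(F)\neq0$ and $|F|\leq X_1^u$ on the box, such that
$$
S(X_1,X_2)\gg_A u^{A-1}X_1X_2\,\EE.
$$
\end{thm}

Since the coefficients are unrestricted, the case $X_2=1$ of Theorem~\ref{main} covers polynomials in one variable over arbitrary intervals. The simplest instance gives the optimal constant in Shiu's theorem for the divisor function.

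\begin{cor}\label{short}
Let $x\geq0$ be an integer, and let $y,u\geq2$ satisfy $x+y\leq y^u$. Then
$$
\sum_{x<n\leq x+y}\tau(n)\leq\exp\Big(\Big(1+O\Big(\frac1u\Big)\Big)\frac{2^u}{u^2\log2}\Big)\,y\log y.
$$
For every large $u$ there are such $x,y$ for which the reverse inequality holds, with a different error term.
\end{cor}

We can also locate the point at which large coefficients begin to affect the power of $X$ in the divisor sum of a binary form.

\begin{cor}\label{threshold}
Fix $d\geq1$ and $\lambda>0$. Take $r=1$ and $h_1=\tau$, and let $F$ run over primitive forms of degree $d$. As $X\to\infty$, we have
$$
\max_{\|F\|\leq X^{\lambda\log\log X}}S(X,X)=X^{1+\max\{1,\,\lambda\log 2\}+o(1)}.
$$
\end{cor}

Two questions are left open. When $r<d$, Theorem~\ref{sharp} only places the coefficient of $\Phi(u)$ between $r$ and $d$. Secondly, the extremal boxes in Theorem~\ref{sharp} have $\log X_1\asymp A^u/u$. If $X_1\to\infty$ with $u$ fixed, one expects the true loss to be a power of $u$, as in Theorem~\ref{every}. We do not prove this.

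Following Erd\H{o}s \cite{erdos} and Shiu \cite{shiu}, we replace each value of $F$ by a divisor that can serve as a modulus, and then apply a sieve and Rankin's trick. They build the divisor from the smallest prime factors. We choose it partly at random. A parameter $w$ is introduced, and when $r=1$ a prime factor $p\leq A^w$ that is not too small is omitted with probability $p^{1/w}/A$. On average the omitted primes then cost at most $|F|^{1/w}$ in total. We increase $w$ until the divisor is almost as large as $X_1$, at which point Rankin's trick recovers this cost. The idea that a divisor sum is controlled by a suitably weighted selection of small divisors is found in work of Landreau \cite{landreau} and of Alladi, Erd\H{o}s and Vaaler \cite{AEV}. The extremal values in Theorem~\ref{sharp} are modelled on the superior highly composite numbers of Ramanujan \cite{ram}.

\section{Preliminaries}\label{pre}

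We first deduce the two corollaries. For Corollary~\ref{short}, take $F=x_1+xx_2$, $X_1=y$ and $X_2=1$. Then $\EE=\prod_{p\leq y}(1+1/p)\asymp\log y$. The upper bound follows from Theorem~\ref{main} and \eqref{tauA}, on replacing $u$ by $u_0$ if it is smaller. The reverse inequality is given by the forms used to prove Theorem~\ref{sharp}, with $r=d=1$.

For Corollary~\ref{threshold}, put $\mu=\max\{1,\lambda\log2\}$ and $u=d+1+(\log\log X)/\log2$. When $X$ is large we have $|F|\leq X^{\mu u}$ on $[1,X]^2$. Apply Theorem~\ref{main} to the larger box with $X_1=X^\mu$ and $X_2=X$. Here $\log K(u)\ll_d\log X/(\log\log X)^2$, and $\EE=X^{o(1)}$ by \eqref{Ep}. Hence $S(X,X)\leq X^{1+\mu+o(1)}$. Conversely, let $M$ be the largest product of an initial segment of the primes with $M\leq X^{\lambda\log\log X}$. It has $(\lambda+o(1))\log X$ prime factors. For $F=x_1^d+(M-1)x_2^d$ each diagonal point contributes at least $X^{\lambda\log2+o(1)}$, and every point contributes at least $1$. This completes the deduction.

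The proof of Theorem~\ref{main} uses three lemmas. The first describes the zeros of a polynomial modulo prime powers. It is a standard argument, closely related to that of Stewart \cite{stewart}. Let $p$ be a prime and let $f\in\Z[x]$ be non-zero. For $n\in\Z$ and $k\geq0$, let $c_k(n)$ be the exponent of $p$ in the content of $f(n+p^kx)$. This depends only on $n$ modulo $p^k$, and we write $c_0=c_0(n)$. Let $R_k$ be the set of classes $n$ modulo $p^k$ for which
$$
c_0<c_1(n)<\dots<c_k(n).
$$
In particular $R_0$ consists of the unique class modulo $1$.

\begin{lem}\label{tree}
Suppose that $\deg f\leq d$, where $d\geq1$.
\begin{enumerate}
\item We have $\#R_k\leq d$ for every $k$.
\item If $n\in R_k$ then $k\leq c_k(n)-c_0\leq dk$.
\item If $f(n)\neq0$ then there is a largest $k$ with $n\in R_k$, and for this $k$ we have $v_p(f(n))=c_k(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n\in R_k$ and $g(x)=p^{-c_k(n)}f(n+p^kx)$. Let $\delta_k(n)\leq d$ be the degree of the reduction of $g$ modulo $p$, which is non-zero. Given $t\in\Z$, write $g(t+x)=\sum b_ix^i$, and let $\mu$ be the least $i$ with $p\nmid b_i$. Thus $\mu$ is the multiplicity of $t$ as a zero of $g$ modulo $p$. We have
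$$
e:=c_{k+1}(n+p^kt)-c_k(n)=\min_i\big(v_p(b_i)+i\big)\leq\mu,
$$
and $e\geq1$ if and only if $\mu\geq1$. This gives (2).

The reduction of $p^{-e}g(t+px)$ has degree at most $e\leq\mu$. Hence there are at most $\delta_k(n)$ classes of $R_{k+1}$ above $n$, and their values of $\delta_{k+1}$ add up to at most $\delta_k(n)$. By induction $\sum_{n\in R_k}\delta_k(n)\leq d$, and (1) follows.

For (3), note that $k\leq c_k(n)\leq v_p(f(n))$ when $n\in R_k$. If $k$ is maximal then $\mu=0$ for $t=0$, so that $p\nmid g(0)$.
\end{proof}

Next we need an upper bound sieve that is uniform in the dimension. We use the bound $\sum_{p\leq z}(\log p)/p\leq2\log z$, valid for $z\geq1$.

\begin{lem}\label{sieve}
Let $z\geq2$ and $W\geq z^{8d}$. Suppose that $\omega(p)\leq\min\{d,p-1\}$ residue classes are given for each prime $p\leq z$. Then any set of at most $2W$ consecutive integers has at most
$$
6W\prod_{p\leq z}\Big(1-\frac{\omega(p)}p\Big)
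$$
members avoiding all these classes.
\end{lem}

\begin{proof}
Put $\omega(p)=0$ for $p>z$. By the large sieve \cite[Theorem~7.14]{IK}, the number in question is at most $3W/L$, where
$$
L=\sum_{a\leq\sqrt W}\mu^2(a)\prod_{p\mid a}\frac{\omega(p)}{p-\omega(p)}.
$$
Form a random square-free integer $a$ by including each prime $p$ independently with probability $\omega(p)/p$. Then $L\prod_{p\leq z}(1-\omega(p)/p)=\Prob(a\leq\sqrt W)$. The mean of $\log a$ is at most $2d\log z\leq\frac12\log\sqrt W$. So this probability is at least $\frac12$, by Markov's inequality.
\end{proof}

The last lemma follows at once from \cite[Theorem~01]{HT} and Mertens' formula. It is trivial for $Y<2$.

\begin{lem}\label{HT}
Let $g$ be a non-negative multiplicative function. Suppose that $\sum_{p\leq t}g(p)\log p\leq\Lambda t$ for all $t\geq1$, and that $\sum_p\sum_{\nu\geq2}g(p^\nu)p^{-\nu}\log p^\nu\leq\Lambda$. Then for $Y\geq1$ we have
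$$
\sum_{m\leq Y}g(m)\ll(1+\Lambda)Y\prod_{p\leq Y}\Big(1-\frac1p\Big)\sum_{\nu\geq0}\frac{g(p^\nu)}{p^\nu},
$$
with an absolute implied constant.
\end{lem}

\section{Proof of Theorem \ref{main}}

In this section implied constants depend at most on $A_0$, $A$ and $r$, and $u$ is large in terms of these. Write $X=X_1$ and $B=B(1/(2u))$. Let $H(n,m)=\prod_ih_i(|F_i(n,m)|)$, and let $S_u$ be the sum of $H(n,m)$ over the points of the box with $0<|F(n,m)|\leq X^u$. We set
$$
\kappa=u^{-2},\qquad U=\frac{u+\kappa}{1-\kappa},\qquad V=(1+\kappa)U,
$$
and
$$
G=A_0^V,\qquad P=4G,\qquad Q=X^{1-\kappa}.
$$
Thus $d\leq u<U<V=u+O(1/u)$, and we have $G\asymp A_0^u$ and $P\geq2d$. Put $w_j=(1+\kappa)^jU$ for $j\geq0$, and let $J$ be the least $j\geq0$ with $A^{w_{j+1}}>X^{\kappa/(16u)}$. Then
\begin{equation}\label{J}
A^{w_j}\leq X^{\kappa/(16u)}\quad(1\leq j\leq J),\qquad \frac{\log X}{w_J}\ll u^3.
\end{equation}
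If $v_1,\dots,v_r\geq0$ are integers with sum $v$, exactly $s$ of them being non-zero, then \eqref{class} gives
\begin{equation}\label{hb}
\prod_ih_i(p^{v_i})\leq A^sA_0^{v-s}\ll A_0^v,\qquad \prod_ih_i(p^{v_i})\leq B^rp^{v/(2u)}.
\end{equation}

Fix $m\in\N$. For each prime $p$ we apply Lemma~\ref{tree} to $f(x)=F(x,m)$, suppressing $p$ and $m$ from the notation $c_k(n)$ and $R_k$. Since $F$ is primitive, we have
\begin{equation}\label{c0}
c_0\leq d\,v_p(m).
\end{equation}
Let $c_{k,i}(n)$ be the analogue of $c_k(n)$ for $F_i(x,m)$, so that $c_k(n)=\sum_ic_{k,i}(n)$ by Gauss's lemma. Put
$$
h_{p,k}(n)=\prod_ih_i(p^{c_{k,i}(n)}),
$$
which depends only on $n$ modulo $p^k$. Homogeneity gives two facts. If $p\nmid m$, then $R_1$ consists of the classes $m\xi$, where $\xi$ runs over the $\rho(p)\leq d$ zeros of $F(x,1)$ in $\FF_p$, and $h_{p,1}(m\xi)=h_p(\xi)$. If $v_p(m)=1$, then $h_{p,0}=h_p(\infty)$. We also write $s_p(n)$ for the number of $i$ with $p\mid F_i(n,m)$.

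Now let $n$ be such that $F(n,m)\neq0$, and let $k_p$ be the largest $k$ with $n\in R_k$. For $k=k_p$ we have $v_p(F_i(n,m))\geq c_{k,i}(n)$ for each $i$. The two sides have the same sum over $i$, by Lemma~\ref{tree}(3). Hence
\begin{equation}\label{exact}
v_p(F_i(n,m))=c_{k_p,i}(n)\qquad(1\leq i\leq r).
\end{equation}

For the finitely many primes with $k_p\geq1$, let $Y_p$ be independent random variables in $[0,A]$ with $\Prob(Y_p\leq t)=(t/A)^{s_p(n)}$. For $w\geq U$, put $z(w)=\max\{P,A_0^w\}$ and define the random integer
$$
q(w)=\prod_{p\leq z(w)}p^{k_p}\prod_{\substack{p>z(w),\ k_p\geq1\\ Y_p\geq p^{1/w}}}p.
$$
If $w\leq w'$ then $q(w)\mid q(w')$, and all prime factors of the quotient are at most $A^{w'}$.

Call a pair of integers $(j,q)$ \emph{admissible} if $q\geq1$ and one of the following holds:
\begin{itemize}
\item[(I)] $j=0$ and $q>Q$;
\item[(II)] $0\leq j<J$ and $Q<q\leq X^{1-\kappa/2}$;
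\item[(III)] $j=J$ and $q\leq Q$.
\end{itemize}
For every outcome there is an admissible pair with $q(w_j)\mid q\mid q(w_{j+1})$. Indeed, if $q(w_0)>Q$ we take $(0,q(w_0))$, and if $q(w_J)\leq Q$ we take $(J,q(w_J))$. Otherwise $q(w_j)\leq Q<q(w_{j+1})$ for some $j<J$. We then multiply $q(w_j)$ by the prime factors of $q(w_{j+1})/q(w_j)$, one at a time, until the product exceeds $Q$. By \eqref{J} this gives a pair of type (II). It follows that
\begin{equation}\label{cover}
1\leq\sum_{(j,q)\text{ admissible}}\Prob\big(q(w_j)\mid q\mid q(w_{j+1})\big).
\end{equation}

We fix $j$ for the time being, and write
$$
w=w_j,\quad w'=w_{j+1},\quad z=z(w),\quad z'=z(w'),\quad y=A^{w'},\quad \sigma=U/w.
$$
Note that $0<\sigma\leq1$ and $\sigma w'=V$. Put $\gamma_p=Ap^{-1/w'}$. We set $\lambda_p(k;n)=0$ if $n\notin R_k$, and for $n\in R_k$ we set
$$
\lambda_p(k;n)=
\begin{cases}
h_{p,k}(n)p^{-c_k(n)/w}&\text{if $p\leq z$},\\
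A^r&\text{if $z<p\leq z'$ and $k\geq1$},\\
\gamma_p^{s_p(n)}-1&\text{if $z'<p\leq y$ and $k=1$},\\
A^r&\text{if $z<p\leq y$, $k=0$ and $p\mid m$},\\
1&\text{in the other cases with $p>z$ and $k=0$},\\
0&\text{otherwise}.
\end{cases}
$$
For fixed $m$ this depends only on $n$ modulo $p^k$. So $\lambda(q;n):=\prod_p\lambda_p(v_p(q);n)$ depends only on $n$ modulo $q$. The following inequality is the heart of the proof.

\begin{lem}\label{key}
For any $q\in\N$ we have
$$
H(n,m)\Prob\big(q(w)\mid q\mid q(w')\big)\leq|F(n,m)|^{1/w}\lambda(q;n).
$$
Moreover, the left-hand side vanishes unless
\begin{equation}\label{sift}
p\nmid F(n,m)\quad\text{for all primes $P<p\leq z$ with $p\nmid qm$}.
\end{equation}
\end{lem}

\begin{proof}
Given $p$, write $k=v_p(q)$, $v=v_p(F(n,m))$ and $s=s_p(n)$. Let $H_p$ be the product of the numbers $h_i(p^{v_p(F_i(n,m))})$, so that $H(n,m)\leq\prod_pH_p$. Let $\pi_p$ be the probability that $v_p(q(w))\leq k\leq v_p(q(w'))$. By independence it suffices to show that
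$$
H_p\pi_p\leq p^{v/w}\lambda_p(k;n).
$$
We may assume that $\pi_p>0$. Then $k\leq k_p$, and so $n\in R_k$.

If $p\leq z$ then $k=k_p$, and the inequality follows from \eqref{exact}. If in addition $p\nmid qm$, then $v=c_0=0$ by \eqref{c0}. This proves \eqref{sift}.

Suppose that $p>z$. Then $A_0<p^{1/w}$, and \eqref{hb} yields
$$
H_p\leq(Ap^{-1/w})^sp^{v/w}\leq A^rp^{v/w}.
$$
There are four cases.
\begin{itemize}
\item If $k=0$ and $k_p\geq1$, then $\pi_p=\Prob(Y_p<p^{1/w})\leq(p^{1/w}/A)^s$. Hence $H_p\pi_p\leq p^{v/w}$.
\item If $k=k_p=0$, then $v=c_0$. We have $H_p=1$ when $p\nmid m$, and $H_p\leq p^{v/w}$ when $p>y$. Otherwise we use $H_p\leq A^rp^{v/w}$.
\item If $k\geq1$ and $p\leq z'$, we again use $H_p\leq A^rp^{v/w}$.
\item If $k\geq1$ and $p>z'$, then $k=1$, $p\leq y$ and $\pi_p\leq1-\gamma_p^{-s}$. Since $Ap^{-1/w}\leq\gamma_p$, we obtain $H_p\pi_p\leq(\gamma_p^s-1)p^{v/w}$.
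\end{itemize}
This proves the lemma.
\end{proof}

We now sum over $n$. Let $(j,q)$ be admissible, and let $Z$ be the number of positive integers $n\leq X$ that lie in a given class modulo $q$ and satisfy \eqref{sift}. Put
$$
\Pi(q,m)=\prod_{\substack{P<p\leq z\\ p\nmid qm}}\Big(1-\frac{\rho(p)}p\Big).
$$
We claim that
\begin{equation}\label{Z}
Q^\sigma Z\leq e^{O(u^4)}Xq^{\sigma-1}\Pi(q,m).
\end{equation}
In case (I) we have $\sigma=1$, $z=P$ and $Z\leq X/q+1\leq2X^\kappa$, so the claim holds.

In cases (II) and (III) we have $X/q\geq X^{\kappa/2}$, and
$$
Z\leq6(X/q)\Pi(q,m).
$$
This is trivial if $z=P$. If $z>P$ then $j\geq1$, so $z^{8d}\leq X^{\kappa/2}$ by \eqref{J}, and it follows from Lemma~\ref{sieve}. In case (II) we have $Q^\sigma\leq q^\sigma$. In case (III) we have $Q^\sigma=X^{(u+\kappa)/w_J}=e^{O(u^4)}$, by \eqref{J}. This establishes \eqref{Z}.

Our choice of $U$ ensures that $X^{u/w}=X^{-\kappa/w}Q^\sigma$. Combining \eqref{cover}, Lemma~\ref{key} and \eqref{Z}, and then letting $q$ run over all of $\N$, we obtain
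\begin{equation}\label{step1}
S_u\leq e^{O(u^4)}X\sum_{j=0}^JX^{-\kappa/w_j}T_j,
\end{equation}
where
$$
T_j=\sum_{m\leq X_2}\sum_{q\geq1}q^{\sigma-1}\Pi(q,m)\sum_{n\bmod q}\lambda(q;n)=\sum_{m\leq X_2}\prod_pL_p(m).
$$
By the Chinese remainder theorem, the local factor here is
$$
L_p(m)=1-\frac{\rho(p)}p+\sum_{k\geq1}p^{k(\sigma-1)}\sum_{n\in R_k}\lambda_p(k;n)
$$
if $P<p\leq z$ and $p\nmid m$, and in all other cases it is
$$
L_p(m)=\sum_{k\geq0}p^{k(\sigma-1)}\sum_{n\in R_k}\lambda_p(k;n).
$$

Our next task is to majorise $L_p(m)$ by a quantity $M_p(\nu)$ that depends on $m$ only through $\nu=v_p(m)$. We shall also estimate
$$
N_p:=
\begin{cases}
(1-1/p)\sum_{\nu\geq0}M_p(\nu)p^{-\nu}&\text{if $p\leq X_2$},\\
M_p(0)&\text{if $p>X_2$}.
\end{cases}
$$
Below, $C_1$ denotes a sufficiently large constant depending only on $A_0$, $A$ and $r$.

\smallskip
\emph{The primes $p\leq P$.} For $n\in R_k$ write $c_k(n)=c_0+\ell$, so that $k\leq\ell\leq Uk$. Since $1/w=\sigma/U$, we have
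$$
c_k(n)/w+k(1-\sigma)\geq\ell/U.
$$
By \eqref{hb} and \eqref{c0}, the class $n$ therefore contributes at most
$$
B^rp^{c_0/(2u)}p^{-\ell(1/U-1/(2u))}\leq B^rp^{\nu/2}2^{-k/(3u)}.
$$
As $\#R_k\leq d\leq u$, we may take $M_p(\nu)=C_1u^2B^rp^{\nu/2}$. Hence
\begin{equation}\label{N1}
\prod_{p\leq P}N_p\leq\exp\big(O(G(\log u+\log B))\big).
\end{equation}

\smallskip
\emph{The primes $P<p\leq z$.} If there are any, then $z=A_0^w$ and $b:=A_0p^{-1/w}\geq1$. For $n\in R_k$ we have $\lambda_p(k;n)\ll b^{c_k(n)}\leq b^{d(\nu+k)}$. Moreover
$$
b^d\leq b^dp^\sigma\leq b^Up^{U/w}=A_0^U\leq G.
$$
So the $k$-th term of $L_p(m)$ is $O(dG^\nu(G/p)^k)$, where $G/p\leq\frac14$.

When $\nu=0$ we treat the term $k=1$ more precisely. We write $p^{\sigma-1}=1/p+(p^\sigma-1)/p$, and observe that $b^d(p^\sigma-1)\leq G\sigma\log p$. This term is therefore at most
$$
\frac1p\sum_{\substack{\xi\in\FF_p\\ F(\xi,1)=0}}h_p(\xi)+O\Big(\frac{dG\sigma\log p}p\Big).
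$$
When $\nu=1$, the term $k=0$ is at most $h_p(\infty)$. Put
$$
E_p^0=1+\frac1p\sum_{\xi\in\FF_p}\big(h_p(\xi)-1\big),\qquad
\theta_p=\frac{G\sigma\log p}p+\frac{G^2}{p^2}.
$$
Then we may take
$$
M_p(0)=E_p^0+C_1d\theta_p,\qquad M_p(1)=h_p(\infty)+C_1dG^2/p,
$$
and $M_p(\nu)=C_1dG^\nu$ for $\nu\geq2$.

Since $E_p^0\geq1-d/p$, we have $(1-1/p)E_p^0\leq E_p^0-1/p+d/p^2$. Hence $N_p\leq E_p+O(d\theta_p)$, whether or not $p\leq X_2$. Now $E_p\geq\frac12$, and
$$
\sum_{P<p\leq z}\theta_p\ll G\sigma\log z+G\ll uG.
$$
It follows that
\begin{equation}\label{N2}
\prod_{P<p\leq z}N_p\leq e^{O(u^2G)}\prod_{P<p\leq z}E_p.
\end{equation}

\smallskip
\emph{The primes $z<p\leq y$.} If $p\leq z'$ then $p^{\sigma}\leq A_0^{\sigma w'}=G$, so that $p^{\sigma-1}\leq G/p\leq\frac14$. If $p>z'$ then only $k\leq1$ occurs, and $1\leq\gamma_p\leq A$. In either case $L_p(m)\ll d$, and we take $M_p(\nu)=C_1d$ for $\nu\geq1$.

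Suppose that $\nu=0$. Then $\sum_{n\in R_1}s_p(n)\leq\sum_i\deg F_i=d$, because each $F_i$ is primitive. Also $\gamma_p^s-1\leq s(\gamma_p-1)\gamma_p^{r-1}$ for $0\leq s\leq r$ and $p\leq y$. Put
$$
\alpha_p=(\gamma_p-1)\gamma_p^{r-1}p^{\sigma-1}
$$
for $z'<p\leq y$, and $\alpha_p=0$ otherwise. We may then take $M_p(0)=1+d\alpha_p+C_1dG/p$. Since $\log y/\log z\ll1$, we have $\sum_{z<p\leq y}1/p\ll1$. Therefore
\begin{equation}\label{N3}
\prod_{z<p\leq y}N_p\leq\exp\Big(d\sum_{z'<p\leq y}\alpha_p+O(uG)\Big).
\end{equation}
For $p>\max\{z,y\}$ we have $L_p(m)=1$, and we take $M_p(\nu)=1$, so that $N_p=1$.

\smallskip
The sum in \eqref{N3} produces the main term of $\log K(u)$. For $z'<p\leq y$, write $t=\sigma\log(y/p)\geq0$. Then $\gamma_p=e^{t/V}$ and $p^\sigma=A^Ve^{-t}$. Furthermore
$$
(\gamma_p-1)\gamma_p^{r-1}\leq\frac tVe^{rt/V},\qquad
\frac{\log y}{\log p}=1+\frac t{\sigma\log p}\leq\exp\Big(\frac t{V\log A_0}\Big).
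$$
Thus, with $\phi(t)=te^{-\beta t}$ and $\beta=1-r/V-1/(V\log A_0)=1+O(1/u)$, we have
$$
\sum_{z'<p\leq y}\alpha_p\leq\frac{A^V}{V\log y}\sum_{z'<p\leq y}\frac{\log p}p\,\phi\big(\sigma\log(y/p)\big).
$$
By the prime number theorem, there is a constant $c$ such that
$$
\sum_{p\leq x}\frac{\log p}p=\log x+c+O\Big(\frac1{\log x}\Big).
$$
The error is $O(1/u)$ for $x\geq z'$, and $\phi$ has supremum and total variation $O(1)$ on $[0,\infty)$. By partial summation, the weighted sum over $z'<p\leq y$ is at most
$$
\frac1\sigma\int_0^\infty\phi(t)\,dt+O\Big(\frac1u\Big)\leq\frac{1+O(1/u)}\sigma.
$$
As $\sigma\log y=V\log A$ and $V=u+O(1/u)$, we conclude that
\begin{equation}\label{alpha}
\sum_{z'<p\leq y}\alpha_p\leq\big(1+O(1/u)\big)\Phi(V)=\big(1+O(1/u)\big)\Phi(u).
\end{equation}

We can now sum over $m$. All the numbers $M_p(0)$ are at least $\frac12$. Let $g$ be the multiplicative function with $g(p^\nu)=M_p(\nu)/M_p(0)$. Then $g(p^\nu)=p^{\nu/2}$ for $p\leq P$, and $g(p^\nu)\ll dG^\nu$ for $p>P=4G$. So Lemma~\ref{HT} applies with $\Lambda\ll dG$, and it gives
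$$
T_j\leq\prod_pM_p(0)\sum_{m\leq X_2}g(m)\ll dGX_2\prod_pN_p.
$$
On inserting \eqref{N1}--\eqref{alpha}, we find that
\begin{equation}\label{Tj}
T_j\leq K_0X_2\prod_{P<p\leq z}E_p,
\end{equation}
where $K_0$ is independent of $j$ and
$$
\log K_0=\big(1+O(1/u)\big)d\,\Phi(u)+O\big(G(u^2+\log B)\big).
$$

It remains to complete the Euler product and to sum over $j$. By \eqref{J}, either $z=P$ or $z\leq X$. Hence \eqref{Ep} gives
$$
\prod_{P<p\leq z}E_p\leq\EE\prod_{d<p\leq P}\Big(1-\frac dp\Big)^{-1}\prod_{z<p\leq X}\Big(1-\frac dp\Big)^{-1}.
$$
The first product on the right is at most $\binom{\lfloor P\rfloor}{d}\leq P^d=e^{O(u^2)}$. Put $t_j=\kappa(\log X)/w_j$. Since $z\geq2d$ and $\log z\gg w_j$, the second product is at most
$$
\exp\Big(2u\sum_{z<p\leq X}\frac1p\Big)\leq e^{O(u)}(1+u^2t_j)^{2u}\leq e^{O(u^2)}e^{t_j/2}.
$$
As $X^{-\kappa/w_j}=e^{-t_j}$, it follows from \eqref{step1} and \eqref{Tj} that
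$$
S_u\leq e^{O(u^4)}K_0X_1X_2\,\EE\sum_{j=0}^Je^{-t_j/2}.
$$
If $J=0$ the last sum is at most $1$. If $J\geq1$ then $t_J\gg1$ by \eqref{J}, and $t_j\geq(1+(J-j)\kappa)t_J$. So the sum is $O(u^2)$. Finally $u^4\ll G\ll A_0^u$, and Theorem~\ref{main} is proved.

\section{Proof of Theorems \ref{sharp} and \ref{every}}

The upper bound in Theorem~\ref{sharp} follows from Theorem~\ref{main} and \eqref{tauA}, since $A_0<A$. For the lower bounds, let $v$ be large and put
$$
y=A^v,\qquad M=\prod_{p\leq y}p.
$$
We have $\tau_A(p^\ell)\geq A$ for all $\ell\geq1$. Hence $\tau_A(n)\geq A^{\pi(y)}$ for every positive multiple $n$ of $M$. By the prime number theorem,
\begin{equation}\label{prim}
\log\frac{A^{\pi(y)}}{M^{1/v}}=\frac1v\sum_{p\leq y}\log\frac yp=\frac1v\int_2^y\frac{\pi(t)}t\,dt=\big(1+O(1/v)\big)\Phi(v).
\end{equation}

Let $d_1=d-r+1$ and $d_2=\dots=d_r=1$, and take
$$
F_i=x_1^{d_i}+(iM-1)x_2^{d_i},\qquad X_1=((r+1)M)^{r/v}.
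$$
The zeros of $F$ are distinct, so $\disc(F)\neq0$. Also $X_1^d\leq M$ for large $v$. If $X_2=1$, then $F_i\leq(r+1)M$ on the box, and so $|F|\leq X_1^v$. If $X_2=X_1$, then $F_i\leq rMX_1^{d_i}$, and so $|F|\leq X_1^{v+d}$.

In both cases each $F_i$ is divisible by $M$ at the $\lfloor X_2\rfloor$ diagonal points. Therefore
$$
\frac{S(X_1,X_2)}{X_1X_2}\geq\frac{A^{r\pi(y)}}{2X_1}\gg\Big(\frac{A^{\pi(y)}}{M^{1/v}}\Big)^r.
$$
By \eqref{Ep} we have $\log\EE\leq O(\log\log X_1)=O(v)$. Parts (1) and (2) now follow from \eqref{prim}, with $v=u$ and $v=u-d$ respectively.

For part (3), take $v=d$ and $X=\lfloor M^{1/d}\rfloor$. When $d$ is large we have $X\geq2d$, whence $X^d\leq M<2X^d$. The expansion of $M$ in base $X$ gives a monic polynomial $f$ of degree $d$, with coefficients in $[0,X)$, such that $f(X)=M$. Let $F$ be the form of degree $d$ with $F(x,1)=f(x)$. Then $1\leq F(n,1)\leq M$ for $1\leq n\leq X$, and $S(X,1)\geq A^{\pi(y)}$. This time \eqref{Ep} gives $\log\EE\leq O(d^2A_0^d)$, which is $O(\Phi(d)/d)$. Another appeal to \eqref{prim} completes the proof of Theorem~\ref{sharp}.

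We turn to Theorem~\ref{every}, and write $X=X_1$. Let $h_1$ be the multiplicative function with $h_1(p^\ell)=1$ for $p\leq X$ and $h_1(p^\ell)=A$ for $p>X$. Then $h_1\leq\tau_A$, and $\EE=1$ for every form. We have $h_1=1*g$, where $g$ is multiplicative, is supported on square-free products of primes $p>X$, and has $g(p)=A-1$ at these primes.

Put $N=\lfloor X^{u-d-1}\rfloor\geq X^{u/2}$, and consider the forms $x_1^d+ax_2^d$ with $1\leq a\leq N$. They are primitive, have non-zero discriminant, and are at most $X^u$ on the box. Fix a point $(n_1,n_2)$ of the box, and let $q\leq N$ with $g(q)\neq0$. Then $q$ is coprime to $n_2$, so $q\mid n_1^d+an_2^d$ for at least $N/(2q)$ values of $a$. Hence
$$
\frac1N\sum_{a\leq N}h_1(n_1^d+an_2^d)\geq\frac12\sum_{q\leq N}\frac{g(q)}q.
$$

To bound the right-hand side, let $Y=N^{1/(4A)}$. Form a random integer $q$ by including each prime $X<p\leq Y$ independently with probability $(A-1)/(p+A-1)$. The mean of $\log q$ is at most $2A\log Y=\frac12\log N$. As in the proof of Lemma~\ref{sieve}, it follows that
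$$
\sum_{q\leq N}\frac{g(q)}q\geq\frac12\prod_{X<p\leq Y}\Big(1+\frac{A-1}p\Big)\gg_A\Big(\frac{\log Y}{\log X}\Big)^{A-1}\gg_Au^{A-1}.
$$
The box contains at least $X_1X_2/4$ points. Summing over them, we see that $S(X_1,X_2)\gg_Au^{A-1}X_1X_2$ for at least one value of $a$. This proves Theorem~\ref{every}.

\end{document}
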